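# Stable closed elastic rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langer and Singer proved in 1985 that the circle is the only stable closed elastic curve in space. We answer the question whether twist can hold a knotted wire in stable equilibrium without self-contact: it cannot. Using the conserved force and torque, we transfer the problem to the tangent image and compute the Morse index of every closed Kirchhoff rod. This gives a complete list of the stable ones. If the ratio of twisting to bending stiffness is at most 11/8, the list contains only circles. We also show that all non-planar closed $p$-elasticae are unstable.

## 1 Introduction

A uniform, isotropic, naturally straight wire with curvature $\kappa$ and twist rate $\omega$ has the energy
$$\mathcal E=\frac12\int_0^L(\kappa^2+C\omega^2)\,ds, \tag{1}$$
where $C$ is the ratio of twisting to bending stiffness. We glue its ends at a prescribed angle and call the critical points of (1) *closed elastic rods*. A rod is *stable* if the second variation is nonnegative. Every local minimizer is stable.

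For $C=0$, Langer and Singer [7] showed that only the once covered circle is stable. Twist changes the picture. Ivey and Singer [6] classified the closed elastic rods, found every torus knot among them, and showed that twisting stiffness can stabilize the figure eight. The critical twist of the circle goes back to Michell [11]. The thresholds $C=11/8$ at the circle and $C=2$ at the figure eight are also known [6, 8]. For the other rods, in particular the knotted ones, we know only of numerical stability results, see [2, 5]. The question is delicate, since stable knots without self-contact do occur for clamped anisotropic rods [12]. We prove the following.

**Theorem 1.** *Suppose a closed elastic rod is not a (possibly multiply covered) circle, and let $q$ be the number of maxima of its curvature. Then $q\ge2$, and the Morse index is*
$$2q-3\quad\text{if } C<C_*,\qquad\qquad 2q-4\quad\text{if } C\ge C_*.$$
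*Here $C_*>1$ is the function of the conserved quantities given in (14).*

Up to similarity, the rods with $q=2$ form one family $\gamma_k$, $0<k\le k_*$. It starts at the circle and ends at Euler's figure eight $\gamma_{k_*}$.

**Theorem 2.** *The stable closed elastic rods of length $2\pi$ are the once covered circles with $|C\omega|\le\sqrt3$ and the rods $\gamma_k$ with $C_*(k)\le C$. The function $C_*(k)$ increases strictly from $11/8$ to $2$, and $\gamma_k$ is an embedded unknot for $k<k_*$. In particular no knotted rod is stable, and for $C\le 11/8$ only circles are stable.*

The method also applies to other bending energies. Gruen [4] recently constructed closed non-planar critical points of $\int\kappa^p\,ds$ for all $p>1$. Their instability was known for $p=2$.

**Theorem 3.** *Let $W$ be smooth on $(0,\infty)$ with $W'>0$ and $W''>0$. Every non-planar closed curve in $\mathbb R^3$ with $\kappa>0$ which is critical for $\int W(\kappa)\,ds$ at fixed length is unstable.*

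Our starting point is the method of Chubelaschwili and Pinkall [1] for elastic strips. They write force and torque in a fixed coordinate system and pass to the tangent image, where the force is the multiplier of the closing condition. They also lift this image by the Hopf map. We apply these steps to the second variation. Three further tools are borrowed: the splicing of Jacobi fields from Sturm theory, the counting of constraints as in [9], and period preserving deformations as in [3].

## 2 Closed elastic rods

Let $\gamma$ be parametrized by arclength and put $T=\gamma'$. The frame of the rod has angular velocity $\Omega=T\times T'+\omega T$. A variation of the frame by an infinitesimal rotation $\alpha(s)$ gives $\dot\Omega=\alpha'+\alpha\times\Omega$, hence $\dot\omega=\langle\alpha',T\rangle$. With $\xi=\dot T=\alpha\times T$, the total twist $\Theta=\int\omega$ changes by
$$\delta\Theta(\xi)=\int_0^L\langle T\times T',\xi\rangle\,ds.$$
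So $\Theta$ is locally a function of $T$. For fixed $T$ the energy is least when $\omega$ is constant. We are left with the functional
$$\frac12\int_0^L|T'|^2ds+\frac{C}{2L}\Theta(T)^2$$
on closed spherical curves of class $H^1$ with $\int T=0$.

Let $F\in\mathbb R^3$ be the multiplier of this constraint and put $m=C\omega$. The Euler–Lagrange equation says that $-T''+mT\times T'-F$ is parallel to $T$. Equivalently,
$$M'=F\times T,\qquad M:=T\times T'+mT. \tag{2}$$
On fields $\xi\perp T$ the second variation is $Q_C(\xi)=Q(\xi)+\frac CL\,\delta\Theta(\xi)^2$, where
$$Q(\xi)=\int_0^L\Big(|\xi'|^2-(\kappa^2-\langle F,T\rangle)|\xi|^2+m\det(T,\xi',\xi)\Big)ds. \tag{3}$$

**Definition 1.** A field $\xi$ is *admissible* if $\int\xi=0$. The *Morse index* of the rod is the index of $Q_C$ on the admissible fields.

The case $C=0$, $m=0$ is included. For completeness we recall the circles.

**Proposition 1.** *An $n$-fold circle of length $2\pi$ is stable iff $n=1$ and $m^2\le3$.*

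*Proof.* Here $F=mnB$. For $\xi=xN+yB$ we get
$$Q=\int (x'^2+y'^2-n^2y^2+2mx'y).$$
Admissibility removes the constant mode of $y$ and the $n$-th Fourier mode of $x$, and it implies $\delta\Theta=0$. The modes $0$ and $n$ then contribute nothing. On any other mode $j$ the form has a positive diagonal entry and determinant $j^2(j^2-n^2-m^2)$. Hence the rod is stable iff $j^2\ge n^2+m^2$ for all $j\ge1$ with $j\neq n$. ∎

## 3 Conservation laws of closed rods

By (2), the force $F$ and the torque $M+\gamma\times F$ are constant. If $F=0$, or if $\langle F,T\rangle$ is constant, then $\int T=0$ forces $T$ to run uniformly through a great circle. We exclude this from now on. Write $F=-2d\,e$ with $d>0$ and $|e|=1$, call $e$ vertical, and choose the origin so that
$$M+\gamma\times F=\beta e. \tag{4}$$

Put $z=\langle T,e\rangle$ and $\mu=d\cdot z$. Since $T'=M\times T$, equation (2) gives $|M|^2=4(\mu+\nu)$ for a constant $\nu$. The Gram determinant of $e,M,T$ now yields $\mu'^2=-4P(\mu)$, where
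$$P(x)=(x+\nu)(x^2-d^2)-\tfrac12\beta md\,x+\tfrac14d^2(\beta^2+m^2).$$
Thus $\mu$ oscillates between two simple roots $x_1<x_2$ of $P$, and the third root is $x_0<x_1$. Explicitly,
$$\mu=x_2-(x_2-x_1)\operatorname{sn}^2(cs,k),\qquad c^2=x_2-x_0,\qquad k^2=\frac{x_2-x_1}{c^2}.$$
The period of $\mu$ is $\ell=2K/c$. Since $\kappa^2-4\mu$ is constant, we have $L=q\ell$.

The mean of $\mu$ vanishes. In terms of the complete elliptic integrals $K,E$ this reads
$$x_0=-c^2E/K,\qquad x_2=c^2(1-E/K). \tag{5}$$
The values of $\mu$ have a density proportional to $|P|^{-1/2}$, and its factor $(x-x_0)^{-1/2}$ is decreasing. Therefore $x_1<0<x_1+x_2$. Together with $|\mu|\le d$ and $P(-d)\ge0$ this gives
$$x_0\le-d<x_1<0<x_2\le d. \tag{6}$$

Let $\tau$ be the mean of $\mu^2$, and write $P(x)=x^3+\nu x^2-\sigma x-\rho\sigma$. Comparing coefficients and averaging $\mu''=-2P'(\mu)$, we find
$$\sigma=d^2+\tfrac12\beta md=3\tau>0,\qquad \rho\sigma=x_0x_1x_2>0,\qquad \frac1\rho=-\sum\frac1{x_i}. \tag{7}$$

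We use the following classical facts about the Lamé operator
$$A=-\partial_s^2+V,\qquad V=-\nu-2\mu,$$
see [10] and [13, Ch. 23].

- The spectrum of $A$ on the line is $[x_0,x_1]\cup[x_2,\infty)$.
- For $\lambda$ in the spectrum, $A\psi=\lambda\psi$ has a solution with $|\psi|^2=|\lambda-\mu|$. It is unique up to phase and conjugation, and $(\operatorname{Im}\bar\psi\psi')^2=P(\lambda)$.
- This solution satisfies $\psi(s+\ell)=e^{i\ell p}\psi(s)$, where $\ell p$ is the increase of $\arg\psi$ over a period. At $x_1$ and $x_2$ we put $\ell p=\pm\pi$.
- The function $\theta(\lambda)=\ell|p|$ is continuous and strictly increasing. It runs from $0$ to $\pi$ on the first band and from $\pi$ to $\infty$ on the second.
- The eigenvalues of $A$ for a fixed multiplier $e^{i\phi}$ are the $\lambda$ with $\theta(\lambda)\equiv\pm\phi \pmod{2\pi}$. They are simple as long as $\theta(\lambda)<2\pi$.

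Lift $T$ by the Hopf map to a curve $u=(a,b)$ in $S^3\subset\mathbb C^2$, so that $T=(2a\bar b,|a|^2-|b|^2)$. A lift is a frame, and its angular velocity satisfies $|\Omega|=2|u'|$. We choose the lift with $\Omega=M$. Its currents $J_a=\operatorname{Im}\bar aa'$ and $J_b=\operatorname{Im}\bar bb'$ satisfy
$$m=2(J_a+J_b),\qquad\beta=2(J_a-J_b).$$
This frame is an equilibrium for $C=1$. So $u$ is critical in $S^3$ for $\int\big(2|u'|^2+2d(|a|^2-|b|^2)\big)$. The multiplier of $|u|=1$ is $-|u'|^2-\mu=V$, and we obtain
$$Aa=-d\,a,\qquad Ab=d\,b,\qquad |a|^2=\frac{d+\mu}{2d},\qquad|b|^2=\frac{d-\mu}{2d}. \tag{8}$$
Let $p_a,p_b$ be the corresponding values of $p$. If $R_\Delta$ denotes the rotation about $e$ by $\Delta$, then
$$T(s+\ell)=R_\Delta T(s),\qquad\Delta=\ell(p_a-p_b).$$

Conversely, choose $\ell$ and $k$, normalize the roots by (5), and choose $d\in[x_2,-x_0]$. Then (8) defines a solution of (2) for which $z$ has mean zero. It gives a closed rod if $\Delta/2\pi$ is rational and not an integer.

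**Lemma 1.** *We have $\theta(-d)+\theta(d)<2\pi$. Hence $0<|\Delta|<2\pi$ and $q\ge2$.*

*Proof.* By (6), $\theta(-x_2)+\theta(x_2)<2\pi$. If the claim fails, there is $r\in[x_2,d]$ with $\theta(-r)+\theta(r)=2\pi$. Then $-r$ and $r$ are the two lowest eigenvalues of $A$ for one multiplier. The normalized eigenfunctions have squared moduli $(r\pm\mu)/(r\ell)$, whose sum is constant. They minimize
$$\sum_{i=1,2}\int_0^\ell\big(|\psi_i'|^2+V|\psi_i|^2\big)$$
among orthonormal pairs with this multiplier.

The two exponentials of lowest frequency have the same potential term and the least possible kinetic term. So they minimize as well, and their span is invariant under $A$, hence under multiplication by $V$. This forces the real function $V$ to be constant, a contradiction.

Finally $|\Delta|=\theta(d)\pm\theta(-d)$ with $\theta(-d)<\pi\le\theta(d)$, and $q\Delta\in2\pi\mathbb Z$. ∎

## 4 Symmetry breaking variations

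The map $\xi\mapsto R_\Delta^{-1}\xi(\cdot+\ell)$ generates an action of $\mathbb Z_q$ which preserves $Q$. Let $\mathcal V_0$ be the space of invariant fields, and $\mathcal V_1$ the space of fields whose average under the action is zero. These spaces are $Q$-orthogonal.

On $\mathcal V_1$, both $\delta\Theta$ and the vertical part of $\int\xi$ vanish. On $\mathcal V_0$ the horizontal part of $\int\xi$ vanishes, because $R_\Delta\ne I$. So we may treat the two spaces separately.

Shifting the parameter and rotating about $e$ give two invariant Jacobi fields of $Q$,
$$Y_1=T',\qquad Y_2=e\times T,\qquad\text{with}\quad\det(T,Y_1,Y_2)=-z'.$$
By (2) their Wronskian vanishes:
$$\langle Y_1',Y_2\rangle-\langle Y_1,Y_2'\rangle-m\det(T,Y_1,Y_2)=\langle M',e\rangle=0. \tag{9}$$
The two fields are independent except at the $2q$ turning points $s_j=j\ell/2$ of $z$. There they span a line $l_j$. Indeed, $T=\pm e$ and $T'=0$ at one point would make $T$ constant.

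**Definition 2.** Let $\mathcal U$ be the space of fields with $\xi(s_j)\in l_j$ for all $j$. A *spliced field* is a continuous field which on each $[s_j,s_{j+1}]$ is a combination of $Y_1,Y_2$ with constant coefficients.

**Lemma 2.** *The form $Q$ is nonnegative on $\mathcal U$, and its null space there consists of the spliced fields. A spliced field is $C^1$ only if its coefficients do not jump.*

*Proof.* For smooth functions $c_1,c_2$, integration by parts and (9) give
$$Q(c_1Y_1+c_2Y_2)=\int|c_1'Y_1+c_2'Y_2|^2ds.$$
Such fields attain all values in $\bigoplus l_j$. They also include all smooth fields which vanish near the $s_j$. So they are dense in $\mathcal U$, and $Q\ge0$ on $\mathcal U$. Passing to the limit on compact sets away from the $s_j$ shows that a null field is spliced.

Conversely, let $\xi$ be spliced. Its two pieces at $s_j$ differ by a combination $Y$ of $Y_1,Y_2$ with $Y(s_j)=0$. By (9), $Y'(s_j)\perp l_j$. The vectors $Y'(s_j)$ are the only boundary terms in $Q(\xi,\cdot)$, so $Q(\xi,\cdot)$ vanishes on $\mathcal U$. If $Y\not\equiv0$, then $Y'(s_j)\ne0$ by uniqueness for the Jacobi equation. ∎

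**Proposition 2.** *On the admissible fields in $\mathcal V_1$, the form $Q_C$ has index $2q-4$. Its kernel consists of the rotations $v\times T$ with $v\perp e$.*

*Proof.* The jump of the coefficients of a spliced field at $s_j$ lies in a line of $\mathbb R^2$ which depends only on the parity of $j$. The spliced fields in $\mathcal V_1$ correspond bijectively to the sequences of jumps whose sums over even $j$ and over odd $j$ both vanish. They form a space $\mathcal N$ of dimension $2q-2$.

The group permutes the $q$ conditions at even $j$ cyclically, and likewise those at odd $j$. So $\mathcal U\cap\mathcal V_1$ has codimension $2q-2$ in $\mathcal V_1$.

Elements of the kernel of $Q$ are smooth. By Lemma 2 the kernel therefore meets $\mathcal N$ trivially, and $Q$ pairs $\mathcal N$ perfectly with $\mathcal V_1/(\mathcal U\cap\mathcal V_1)$. Also $Q$ is positive definite on $(\mathcal U\cap\mathcal V_1)/\mathcal N$. Hence $Q$ is nondegenerate of index $2q-2$ on $\mathcal V_1$.

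Rotating the rod about $v\perp e$ rotates its force. Differentiating the Euler–Lagrange equation gives
$$Q(v\times T,\zeta)=\Big\langle v\times F,\int\zeta\Big\rangle.$$
The fields $v\times T$ form a plane in $\mathcal V_1$, which is isotropic because $\int T=0$. The admissible fields in $\mathcal V_1$ are exactly its $Q$-orthogonal complement. On this complement the index is smaller by two, and the kernel is the plane itself. ∎

This already shows that all rods with $q\ge3$ are unstable, for every $C$.

## 5 Symmetric variations

Fix $\ell$ and vary $k$, keeping the normalization (5). Let $\lambda$ be a simple eigenvalue of $A$ for a fixed multiplier. Its eigenfunction has density $(\lambda-\mu)/(\ell\lambda)$, so first order perturbation theory gives
$$\delta\lambda=\delta\tau/\lambda-\delta\nu.$$
This applies in particular to the $x_i$. If $\delta\tau$ vanished, they would all move equally and $k$ would be stationary. So $\tau$ is a regular parameter. It increases with $k$, since it is positive and tends to $0$ with $k$. Summing over the $x_i$ and using $\sum x_i=-\nu$, we get
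$$\nu_\tau=-\frac1{2\rho},\qquad \lambda_\tau=\frac1\lambda+\frac1{2\rho}. \tag{10}$$

**Lemma 3.** *Put $\eta=(\sigma+\rho m^2)/d^2>0$. Every non-circular closed rod lies in a smooth family of closed rods with the same $L$, $\ell$ and $\Delta$, along which*
$$\dot\tau=-2\rho m,\qquad \dot d=-\beta-\frac{2\rho m}{d},\qquad\dot m=2(1+\eta). \tag{11}$$
*The field $\xi_0=\dot T\in\mathcal V_0$ is admissible, and $\delta\Theta(\xi_0)=2L\eta$.*

*Proof.* By Lemma 1, $-d$ is the first eigenvalue for the multiplier $e^{i\ell p_a}$, and $d$ is the second eigenvalue for $e^{i\ell p_b}$. Both are simple. So they continue to smooth functions $\lambda_a(p_a,\tau)$ and $\lambda_b(p_b,\tau)$, with smooth eigenfunctions. The functions $|a|^2$ and $|b|^2$ have mean $1/2$, so $\partial\lambda/\partial p=4J$ in both cases.

The closing condition is $\lambda_a+\lambda_b=0$. By (10) its left side has $\tau$-derivative $1/\rho\neq0$. It therefore determines $\tau$ as a smooth function of $(p_a,p_b)$.

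Let $p_a$ and $p_b$ both increase at unit speed, which preserves $\Delta$. The closing condition gives $2m+\dot\tau/\rho=0$. Then $\dot d=\frac12(\dot\lambda_b-\dot\lambda_a)$ has the stated value.

Let $(x,J)$ be $(-d,J_a)$ or $(d,J_b)$. Then $4x^2J^2=\prod(x-x_i)$, and
$$\dot x=4J+\dot\tau\Big(\frac1x+\frac1{2\rho}\Big),\qquad \dot x-\dot x_i=4J-\dot\tau\,\frac{x-x_i}{xx_i}.$$
If $J\ne0$, logarithmic differentiation yields
$$\dot J=\frac{xP'(x)-2P(x)}{2x^3}-\frac{J\dot\tau}{x^2}=\frac12+\frac{\sigma}{2x^2}+\frac{\rho\sigma}{x^3}+\frac{2\rho mJ}{x^2}.$$
The currents vanish only at the band edges, so this formula holds for all $(p_a,p_b)$ by continuity. Adding the two cases gives $\dot m=2(1+\eta)$.

Let $\varepsilon$ be the parameter of the family. The frames $e^{-i\varepsilon s}u_\varepsilon$ have a fixed gluing angle and twist rate $m_\varepsilon-2\varepsilon$. Hence $\delta\Theta(\xi_0)=L(\dot m-2)=2L\eta$. ∎

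Differentiating the Euler–Lagrange equation along this family gives $Q(\xi_0,\zeta)=-\dot m\,\delta\Theta(\zeta)$ for admissible $\zeta$. Thus
$$Q_C(\xi_0,\zeta)=2\eta\,(C-C_*)\,\delta\Theta(\zeta), \tag{12}$$
$$Q_C(\xi_0)=4L\eta^2(C-C_*), \tag{13}$$
where
$$C_*=1+\frac1\eta=1+\frac{d^2}{\sigma+\rho m^2}. \tag{14}$$

**Lemma 4.** *Let $\mathcal Z$ be the space of admissible $\zeta\in\mathcal V_0$ with $\delta\Theta(\zeta)=0$. Then $Q\ge0$ on $\mathcal Z$, with null space spanned by $Y_1,Y_2$.*

*Proof.* The potential $V$ is even and the eigenvalues in (8) are simple. So we can choose the phases such that $u(-s)=\bar u(s)$. Then $T(-s)=ST(s)$, where $S$ is the reflection in a vertical plane. The involution $\zeta\mapsto S\zeta(-\,\cdot)$ preserves $\mathcal V_0$, $Q$, $\delta\Theta$ and admissibility. We treat odd and even fields separately.

An odd field is normal to the mirror of $S$ at $s=0$, and to the mirror of $R_\Delta S$ at $s=\ell/2$. The fields $Y_1,Y_2$ are odd, so all odd fields lie in $\mathcal U$. An odd spliced field has no jumps. For odd fields the claim therefore follows from Lemma 2.

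Now let $\zeta\in\mathcal V_0$ be even. Lift it to a variation $v=(v_a,v_b)$ of $u$ with constant $\dot\omega$. The lift has the same multipliers as $u$ and satisfies $\operatorname{Re}\langle u,v\rangle=0$. It can be chosen with $v(-s)=\bar v(s)$. Computing the second variation for $C=1$ in $S^3$ gives
$$Q_1(\zeta)=4\int_0^L\Big(|v'|^2+V|v|^2+d\,|v_a|^2-d\,|v_b|^2\Big)ds.$$

Consider the right side on the real vector space of all pairs with these multipliers and with $v(-s)=\bar v(s)$. Since $-d$ is a first and $d$ a second eigenvalue, this form has index one. Its kernel is spanned by $(a,0)$ and $(0,b)$. No nonzero element of the kernel satisfies $\operatorname{Re}\langle u,v\rangle=0$, because $|a|^2$ and $|b|^2$ are linearly independent.

We have $C_*>1$, and $Q_1\ge0$ on odd fields. By (13), the even part of $\xi_0$ is therefore negative for $Q_1$. By (12) it is $Q_1$-orthogonal to the even fields in $\mathcal Z$. Hence $Q_1=Q$ is positive definite on those fields. ∎

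*Proof of Theorem 1.* By (12), the admissible part of $\mathcal V_0$ is the $Q_C$-orthogonal sum $\mathbb R\xi_0\oplus\mathcal Z$. By (13) and Lemma 4, its index is $1$ for $C<C_*$ and $0$ otherwise. Adding the index from Proposition 2 proves the formula. The inequality $q\ge2$ is in Lemma 1. ∎

**Remark 1.** For $C\ne C_*$, the kernel of $Q_C$ consists only of rigid rotations and the shift of the parameter. For $C=0$ the theorem says that every non-circular closed elastic curve has index $2q-3$.

## 6 Rods with two periods

Let $q=2$ and $L=2\pi$, so that $\ell=\pi$. By Lemma 1 we have $|\Delta|=\pi$. After a reflection this means
$$\theta(d)-\theta(-d)=\pi,\qquad p_a,p_b\ge0. \tag{15}$$

By (5), the interval $[x_2,-x_0]$ is nonempty iff $2E\ge K$, that is, iff $k\le k_*\approx0.909$. On this interval $\theta(d)-\theta(-d)$ increases strictly. It is at most $\pi$ at the left end and at least $\pi$ at the right end. So (15) defines exactly one rod $\gamma_k$ for each $k\in(0,k_*]$.

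For $k<k_*$ the solution $d$ is an interior point. Then $J_a,J_b>0$, and hence $m>|\beta|$. For $k=k_*$ we get $m=\beta=0$, which is Euler's figure eight.

**Lemma 5.** *For $0<k\le k_*$ we have $|x_0|<2\rho$ and $w:=\rho\rho_\tau\le1/10$.*

*Proof.* Put $\Pi=-x_1x_2$ and $y=x_1+x_2$. Then $0<y<|x_0|$ and $1/\rho=1/|x_0|+y/\Pi$. By (10),
$$\Pi_\tau=2+\frac{y^2}{2\Pi}-\frac{y}{2|x_0|}>\frac32 .$$
Hence $\Pi>3\tau/2=\sigma/2$. Since $\rho\sigma=|x_0|\Pi$, the first claim follows. It also gives $\nu=|x_0|-y<2\rho$.

Differentiating $\rho\sigma=x_0x_1x_2$ with (10) gives
$$\sigma w=\tfrac12\sigma+2\nu\rho-3\rho^2.$$
Since $\rho<|x_0|$, this is bounded as $\tau\to0$. Differentiating once more, we get
$$\sigma w_\tau=\tfrac12-\Big(9-\frac{2\nu}\rho\Big)w<\tfrac12-5w\qquad\text{wherever } w>0.$$
So $\sigma^{5/3}(w-\frac1{10})$ decreases wherever it is positive. It tends to $0$ as $\tau\to0$, so it is never positive. ∎

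*Proof of Theorem 2.* The list of stable rods follows from Proposition 1 and Theorem 1.

We next show that $C_*$ is increasing. Let $k<k_*$. Then $|\beta|<m$ and $d\le|x_0|<2\rho$. By (7),
$$d^2(\eta-1)=m\big(\rho m+\tfrac12\beta d\big)>0.$$
The deformation of Lemma 3 stays in the family $\gamma_k$ and decreases $k$. Differentiating $d^2\eta=\sigma+\rho m^2$ with (11) gives
$$d^2\dot\eta=\rho m(8\eta-2)-2wm^3+2d\eta\beta .$$
Here $2d\eta\beta>-4\rho m\eta$ and $m^2<d^2\eta/\rho<4\rho\eta$. With Lemma 5 we conclude
$$d^2\dot\eta>\rho m\Big(\frac{16}5\eta-2\Big)>0.$$
Thus $\eta$ decreases strictly with $k$, and $C_*$ increases strictly.

At $k_*$ we have $m=0$ and $\sigma=d^2$, so $C_*=2$. As $k\to0$ we have
$$V\to-1,\qquad P\to x^2(x+1),\qquad\theta(\lambda)\to\pi\sqrt{1+\lambda}.$$
So (15) gives $d\to\sqrt3/2$, and
$$m=\frac{\sqrt{P(-d)}+\sqrt{P(d)}}{d}\to\sqrt3 .$$
The function $\mu$ is asymptotically a cosine, so $\Pi/\tau\to2$ and $\rho\to2/3$. Hence $\eta\to8/3$ and $C_*\to11/8$.

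It remains to determine the knot type for $k<k_*$. Multiplying the torque law (4) by $T$ gives
$$-2d\,\langle\gamma\times T,e\rangle=m-\beta z>0.$$
So the horizontal projection of $\gamma$ turns monotonically about the origin, and its tangent $2a\bar b$ is never radial. Its winding number therefore equals that of $a\bar b$, which is $2\Delta/2\pi=-1$. The projection is a star-shaped Jordan curve, and $\gamma_k$ is an embedded unknot. ∎

**Remark 2.** A round wire of isotropic material with nonnegative Poisson ratio has $C\le1$. For such a wire every stable closed configuration without self-contact is a circle.

## 7 Curves without twist

*Proof of Theorem 3.* Put $g=W'(\kappa)/\kappa$ and $M=g\,T\times T'$. The Euler–Lagrange equation is again $M'=F\times T$. It can also be written as
$$HT=F,\qquad H=-\partial_s\, g\,\partial_s-g\kappa^2+\langle F,T\rangle.$$
Since $\gamma$ is not planar, $F=fe$ with $f>0$, and $z=\langle T,e\rangle$ is not constant.

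Choose the origin as in (4). Let $r,\vartheta$ be the polar coordinates of the horizontal part of $\gamma$, and let $\varphi$ be the longitude of $T$. The conservation laws give
$$\kappa W''(\kappa)\kappa'=-fz',\qquad W'(\kappa)^2=\beta^2+f^2r^2,$$
$$fr^2\vartheta'=-\beta z,\qquad g(1-z^2)\varphi'=\beta .$$

If $\beta=0$, then $r>0$ and $\vartheta$ is constant, so $\gamma$ is planar. After a reflection we may therefore assume $\beta>0$. Both $\kappa$ and $r$ are strictly decreasing functions of $z$. So $Hz=f$ is an autonomous equation for $z$. Its solution has one maximum and one minimum in each period $\ell=L/q$, and it is symmetric about both. Moreover $r>0$, since $r=0$ would give $\max z=0$.

Let $\Delta\varphi$ and $\Delta\vartheta$ be the increments over one period. We claim that
$$\pi<\Delta\varphi<2\pi. \tag{16}$$

The complex number $rr'-i\beta z/f$ has argument $\varphi-\vartheta$. During one period it goes once around the origin in the positive sense, so $\Delta\varphi=2\pi+\Delta\vartheta$. Since $z$ has mean zero and $r^{-2}$ increases with $z$,
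$$\Delta\vartheta=-\frac\beta f\int_0^\ell\frac{z}{r^2}\,ds<0.$$
This proves the upper bound.

Suppose $\Delta\varphi\le\pi$. Let $s=0$ be a minimum of $z$, with $\varphi(0)=0$. The horizontal component $x=\sqrt{1-z^2}\cos\varphi$ of $T$ satisfies $Hx=0$ and is positive on $(-\ell/2,\ell/2)$. On the subinterval $I$ where $z<0$ we get the contradiction
$$0<f\int_Ix=\int_I(xHz-zHx)=-\big[g\,x\,z'\big]_{\partial I}<0 .$$
This proves (16). Since $q\Delta\varphi\in2\pi\mathbb Z$, it follows that $q\ge3$.

The second variation $Q$ has a positive definite leading coefficient, and $Y_1,Y_2$ are again Jacobi fields. Their Wronskian is the derivative of $\beta$ under the shift of the parameter, so it vanishes. As in Lemma 2, every spliced field $\xi$ has $Q(\xi)=0$, and it is $C^1$ only if its coefficients do not jump.

There are $2q$ coefficient jumps, which must sum to zero in $\mathbb R^2$, and there are two free constants. So the spliced fields form a space of dimension at least $2q\ge6$. The admissible ones have dimension at least three, and one of them, say $\xi$, is not $C^1$.

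If $Q$ were nonnegative on admissible fields, $\xi$ would minimize it. Then $\xi$ would solve the Jacobi equation with a constant multiplier and would be smooth. Hence $\gamma$ is unstable. ∎
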